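\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\skw}{skew}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Sharp Dynamic Polar Decomposition:\\
Minimal Regularity and Optimal Rotation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haller's dynamic polar decomposition factors a continuously differentiable linear process into a rotational process and a spin-free stretch. We sharpen both the hypothesis and the conclusion of this theorem. First, the decomposition is unique for every continuous process, and it exists for all processes with a concave modulus of continuity $\mu$ if and only if $\int_0^1\mu(h)^2h^{-2}dh<\infty$. Second, we find, in every dimension and for every angle $\theta\in[0,\pi]$, the least accumulated shear strain $\Gamma$ at which the dynamic and the polar rotation can differ by $\theta$. In two and three dimensions the optimal inequality is $\Gamma^2\ge\theta(\theta+\pi)$. The same inequality holds in all dimensions for $\theta\le\pi/2$. For each larger angle it fails from dimension four on, and the optimal bound drops strictly at every even dimension, although by at most five percent in total. Steady, incompressible linear flows attain the optimal bound in all cases.
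\end{abstract}

\section{Introduction}

Continuum mechanics has two standard ways to assign a finite rotation to a deforming volume element. Let $F_\tau^t$ be the deformation gradient between the times $\tau$ and $t$ along a trajectory. Let $W(t)$ and $D(t)$ be the skew-symmetric and symmetric parts of the velocity gradient along that trajectory. The \emph{polar rotation} $R_\tau^t$ is the orthogonal factor in the classic polar decomposition $F_\tau^t=R_\tau^tU_\tau^t$. It depends only on the two end configurations, but in general $R_\tau^t\ne R_s^tR_\tau^s$. The \emph{dynamic rotation} $O_\tau^t$ solves
\begin{equation}\label{eq:O}
\dot O_\tau^t=W(t)O_\tau^t,\qquad O_\tau^\tau=I,
\end{equation}
and does compose over adjacent time intervals.

Haller \cite[Theorem 1]{haller} showed that the second rotation also comes from a canonical factorization. Every continuously differentiable linear process on $\R^n$ has a unique \emph{dynamic polar decomposition} (DPD)
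\begin{equation}\label{eq:DPD}
T_\tau^t=O_\tau^tM_\tau^t=N_\tau^tO_\tau^t,
\end{equation}
in which $O_\tau^t$ is a process of rotations and $\dot M_\tau^t(M_\tau^t)^{-1}$ is symmetric.

This theorem leaves two questions open. The first is how much regularity in time the DPD needs, given that the classic polar decomposition needs none. The stretch $M_\tau^t$ is a horizontal lift of the path of Cauchy--Green tensors. Such lifts are known to exist for H\"older exponents above $1/2$ (Lima, Ruffino and Catuogno \cite{lima}), by the integration theory of Young \cite{young}.

The second question is how far apart the two rotations can be. They agree to first order in $t-\tau$, yet they drift apart even in simple shear (Dienes \cite{dienes}, Haller \cite{haller}). Their mismatch is the polar rotation of the spin-free tensor $M_\tau^t$. We are therefore asking how much rotation a given amount of pure straining can produce, which is an isoholonomic problem in the sense of Montgomery \cite{montgomery}. For planar motion, it is equivalent to Dido's problem in the hyperbolic plane; see Boscain and Rossi \cite{boscain} for the underlying geometry of $SL(2)$. Abdelgalil and Georgiou \cite{ag1,ag2} study the rotations generated by irrotational linear flows in any dimension. They bound the rotation produced by two planar stretches, and they construct higher-dimensional rotations from planar blocks. We are not aware of a sharp bound for non-planar motion.

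Here we answer both questions. Section 2 extends the DPD to continuous processes and identifies exactly the moduli of continuity that guarantee its existence. Section 3 contains our main result, the optimal relation between accumulated strain and the angle separating $O_\tau^t$ from $R_\tau^t$, for all angles and all dimensions. One might expect planar motions always to be extremal. We show that this is true precisely when the dimension is at most three or the angle is at most $\pi/2$. Sections 4 and 5 give consequences and examples. The proofs are in the Appendices.

\section{DPD of continuous processes}

Throughout, $n\ge2$, all times lie in a compact interval $[t_0,t_1]$, and $\|\cdot\|$ is the operator norm. The polar factor of an invertible real or complex matrix is $\pol(Y)=Y(Y^*Y)^{-1/2}$.

\begin{defn}
A \emph{linear process} is a family of real $n\times n$ matrices $T_\tau^t$, continuous in $(\tau,t)$, with $T_t^t=I$ and $T_\tau^t=T_s^tT_\tau^s$. It is \emph{rotational} if it takes values in $SO(n)$. It is \emph{absolutely continuous} if $t\mapsto T_{t_0}^t$ is.
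\end{defn}

We write $R_\tau^t=\pol(T_\tau^t)$. For a partition $\cP=\{s_0<\dots<s_k\}$, we let
\[
R(\cP)=R_{s_{k-1}}^{s_k}\cdots R_{s_1}^{s_2}R_{s_0}^{s_1}.
\]
For an absolutely continuous process, $W(t)$ and $D(t)$ denote the skew-symmetric and symmetric parts of $\dot T_\tau^t(T_\tau^t)^{-1}$. This matrix is integrable in $t$ and independent of $\tau$.

The absence of spin can be expressed without derivatives.

\begin{defn}\label{def:irr}
A continuous path $Y(t)$ of invertible matrices is \emph{irrotational} if
\begin{equation}\label{eq:irr}
\sum_i\bigl\|\pol\bigl(Y(s_{i+1})Y(s_i)^{-1}\bigr)-I\bigr\|\longrightarrow0
\end{equation}
as the mesh of the partition $\{s_i\}$ of $[t_0,t_1]$ tends to zero. A \emph{DPD} of a linear process is a factorization \eqref{eq:DPD} in which $O_\tau^t$ is a rotational process and $t\mapsto M_\tau^t$ is irrotational for each $\tau$.
\end{defn}

An absolutely continuous path is irrotational exactly when $\dot YY^{-1}$ is symmetric almost everywhere (Appendix A). Thus Definition \ref{def:irr} extends the one in \cite{haller}. In any DPD, the path $\tau\mapsto(N_\tau^t)^T$ is irrotational as well, because $N_\tau^t=(M_t^\tau)^{-1}$ and $\pol(Y^{-T})=\pol(Y)$.

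\begin{thm}[DPD without differentiability]\label{thm:reg}\leavevmode
\begin{description}
\item[(i)] Every linear process has at most one DPD. If it has one, then $R(\cP)\to O_\tau^t$ as the mesh of the partition $\cP$ of $[\tau,t]$ tends to zero.
\item[(ii)] Every absolutely continuous process has a DPD, with $O_\tau^t$ given by \eqref{eq:O}.
\item[(iii)] Let $\mu\colon[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $\mu(0)=0$. All linear processes on $\R^n$ that satisfy $\|T_\tau^t-I\|\le C\mu(|t-\tau|)$ for some $C$ have a DPD if and only if
\begin{equation}\label{eq:dini}
\int_0^1\frac{\mu(h)^2}{h^2}\,dh<\infty.
\end{equation}
\end{description}
\end{thm}
\begin{proof}
See Appendix A.
\end{proof}

\begin{rem}
A modulus of order $h^{1/2}|\log h|^{-a}$ is therefore sufficient precisely for $a>1/2$. The existence proof in (iii) uses the point-removal argument associated with Young's integral \cite{young}, in the multiplicative form known as the non-commutative sewing lemma (Feyel, de La Pradelle and Mokobodzki \cite{feyel}). Lacunary series, which we use for the converse, are the traditional source of counterexamples in that theory.
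\end{rem}

\section{The optimal bound between dynamic and polar rotation}

For an orthogonal or unitary matrix $Q$, let $\angle(Q)\in[0,\pi]$ be the largest absolute value of the principal arguments of its eigenvalues. Equivalently, $\angle(Q)$ is the largest angle by which $Q$ turns a vector. On $SO(2)$ and $SO(3)$, it is the usual rotation angle.

\begin{defn}
For an absolutely continuous process and $\tau\le t$, the \emph{rotation gap} and the \emph{accumulated shear strain} are
\[
\theta_\tau^t=\angle\bigl((O_\tau^t)^TR_\tau^t\bigr)=\angle(\pol M_\tau^t),\qquad
\Gamma_\tau^t=\frac12\int_\tau^t\bigl[\lambda_{\max}(D(s))-\lambda_{\min}(D(s))\bigr]\,ds.
\]
\end{defn}

Note that $\Gamma_\tau^t\le\int_\tau^t\|D\|\,ds$. The optimal relation between the two quantities is given by a minimization over $n$ scalars. If $\gamma\in[0,\infty)^n$ has at least $2k$ positive entries, where $k\ge1$, let $h_k=h_k(\gamma)$ be the unique positive solution of
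\begin{equation}\label{eq:hk}
\sum_{j=1}^n\arctan\frac{\gamma_j}{h_k}=\Bigl(k-\frac12\Bigr)\pi.
\end{equation}
Otherwise, let $h_k(\gamma)=0$. For $\theta>0$, we define
\begin{equation}\label{eq:Lambda}
\cH(\gamma)=2\sum_{k\ge1}h_k(\gamma),\qquad
\cL_\theta(\gamma)=\sum_{j=1}^n\bigl[\theta+(j-1)\pi\bigr]\gamma_j,\qquad
\Lambda_n(\theta)=\min_{\cH(\gamma)>0}\frac{\cL_\theta(\gamma)}{\cH(\gamma)},
\end{equation}
and we set $\Lambda_n(0)=0$. The minimum is attained, and $\Lambda_n$ is concave and strictly increasing (Appendix B).

\begin{thm}[Sharp DPD]\label{thm:main}
Let $n\ge2$.
\begin{description}
\item[(i)] The DPD of every absolutely continuous linear process on $\R^n$ satisfies
\begin{equation}\label{eq:main}
\Gamma_\tau^t\ge\Lambda_n(\theta_\tau^t),\qquad \tau\le t.
\end{equation}
\item[(ii)] For every $\theta\in[0,\pi]$, there are a real, trace-free $n\times n$ matrix $A$ and a time $\ell\ge0$ such that the process $T_\tau^t=e^{(t-\tau)A}$ has $\theta_0^\ell=\theta$ and $\Gamma_0^\ell=\Lambda_n(\theta)$.
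\end{description}
\end{thm}
\begin{proof}
See Appendix C.
\end{proof}

\begin{thm}[Values of the optimal bound]\label{thm:values}
Let $0<\theta\le\pi$.
\begin{description}
\item[(i)] If $n\le3$ or $\theta\le\pi/2$, then $\Lambda_n(\theta)^2=\theta(\theta+\pi)$.
\item[(ii)] If $\theta>\pi/2$, then $\Lambda_{2r}(\theta)=\Lambda_{2r+1}(\theta)>\Lambda_{2r+2}(\theta)$ for every $r\ge1$, and
\[
\Lambda_4(\theta)^2=\Lambda_5(\theta)^2=\theta(\theta+\pi)-\frac12\Bigl(\theta-\frac\pi2\Bigr)^2.
\]
\item[(iii)] For every $n$, we have $0.95\sqrt{\theta(\theta+\pi)}\le\Lambda_n(\theta)\le\sqrt{\theta(\theta+\pi)}$.
\end{description}
\end{thm}
\begin{proof}
See Appendix B.
\end{proof}

\begin{rem}
A product $P_k\cdots P_1$ of symmetric positive definite matrices is the end value of a process with $W=0$ and piecewise constant $D=\log P_i$. If its polar factor has angle $\theta$, then the spectral condition numbers of the factors obey
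\[
\operatorname{cond}(P_1)\cdots\operatorname{cond}(P_k)\ge e^{2\Lambda_n(\theta)},
\]
regardless of $k$. This limits the trade-off between the number of factors and their conditioning that is explored in \cite{ag2}.
\end{rem}

\begin{rem}[Relation to earlier work]
For $n=2$, the unimodular Cauchy--Green tensor traces a curve of length $2\Gamma_\tau^t$ in the hyperbolic plane. Up to sign, the angle between the two rotations is half the signed area between this curve and its chord, as for the Thomas--Wigner rotation. The case $n=2$ of Theorem \ref{thm:main} is thus a form of the classical isoperimetric inequality, and we claim no novelty for it. Our proof does not use this description.

Avron et al.\ \cite{avron} solve a related planar problem in which the angular momentum vanishes instead of the spin. S\"onnerborn \cite{sonnerborn} treats isoholonomic inequalities for closed curves of quantum states. Angular estimates in terms of the integrated operator norm of the generator also occur in the convergence theory of the Magnus expansion (Casas \cite{casas}, Lakos \cite{lakos}), where they serve to locate the spectrum of the process itself.
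\end{rem}

\section{The deformation gradient in two and three dimensions}

We now take $T_\tau^t=F_\tau^t$ along a trajectory on which the velocity gradient is integrable in time. An observer change $x=Q(t)y+b(t)$ multiplies both $O_\tau^t$ and $R_\tau^t$ by $Q^T(t)$ on the left and by $Q(\tau)$ on the right, and it conjugates $D$ (see \cite{haller}). Hence $\theta_\tau^t$ and $\Gamma_\tau^t$ are objective, although neither rotation is.

\begin{cor}\label{cor}
For two- and three-dimensional deformations,
\begin{equation}\label{eq:3D}
\theta_\tau^t\le\sqrt{(\Gamma_\tau^t)^2+\frac{\pi^2}4}-\frac\pi2\le\frac{(\Gamma_\tau^t)^2}{\pi}.
\end{equation}
Moreover, for every partition $\cP=\{s_i\}$ of $[\tau,t]$,
\begin{equation}\label{eq:incr}
\angle\bigl((O_\tau^t)^TR(\cP)\bigr)\le\frac1\pi\sum_i\bigl(\Gamma_{s_i}^{s_{i+1}}\bigr)^2.
\end{equation}
The constant $1/\pi$ is optimal in both estimates.
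\end{cor}
\begin{proof}
Theorems \ref{thm:main}(i) and \ref{thm:values}(i) give \eqref{eq:3D}. Since $\angle(Q_1^TQ_2)$ is a bi-invariant metric on $SO(n)$, the triangle inequality gives \eqref{eq:incr}. Optimality follows from Theorem \ref{thm:main}(ii) as $\theta\to0$.
\end{proof}

Incrementally computed polar rotations are seen to approach the dynamic rotation in the examples of \cite{haller}. Estimate \eqref{eq:incr} gives the rate of this convergence. It involves neither the spin nor any time derivative of $D$.

\begin{example}
\emph{Simple shear.} For the velocity field $(2x_2,0)$, we have $\Gamma_0^t=t$. The dynamic and polar rotation angles are $-t$ and $-\arctan t$. Until it reaches $\pi$, the gap is therefore $t-\arctan t$, which is only cubic in $t$ for small strains.
\end{example}

\begin{example}
\emph{Elliptic vortex.} Consider the constant velocity gradient
\[
A=\begin{pmatrix}1&-c\\c&-1\end{pmatrix},\qquad c=\sqrt{1+\frac{\pi^2}{4\ell^2}},\qquad 0<\ell\le\sqrt2\,\pi.
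\]
Here $\Gamma_0^\ell=\ell$ and $(\ell A)^2=-(\pi/2)^2I$, so $F_0^\ell=2\ell A/\pi$. The polar rotation of this matrix is a positive quarter turn, while $O_0^\ell$ rotates by $c\ell=\sqrt{\ell^2+\pi^2/4}$. A quarter period of an elliptic vortex thus gives equality in the first bound of \eqref{eq:3D}.
\end{example}

\section{Non-planar extremals in higher dimensions}

The following example shows the failure of the planar bound by a direct calculation, independently of the general theory.

\begin{example}
\emph{A four-dimensional vortex.} Let $u=\sqrt{1.89}$, $s=\sqrt{5.61}$ and
\[
A=\begin{pmatrix}0&B_+\\B_-&0\end{pmatrix},\qquad
B_\pm=\begin{pmatrix}-u&s\\s&u\pm5\end{pmatrix}.
\]
The symmetric part of $A$ has eigenvalues $\pm\sqrt{15/2}$. The matrix $B_+B_-$ has trace $-10$ and determinant $9$, so $A$ has eigenvalues $\pm i$ and $\pm3i$. Consequently,
\[
e^{\pi A/2}=\frac{7A+A^3}6=\begin{pmatrix}0&-C\\C^{-1}&0\end{pmatrix},\qquad
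6C=\begin{pmatrix}14.5u+28.05&(5u+10.5)s\\(5u+10.5)s&10.5u+24.45\end{pmatrix}.
\]
Since $\det(6C)=90+60u$, the matrix $C$ is positive definite. Hence $R_0^{\pi/2}=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$. This rotation turns the $(x_2,x_4)$ plane by $\pi/2$, whereas $O_0^{\pi/2}$ turns that plane by $-5\pi/2$. The gap is therefore $\pi$, and it is reached with $\Gamma^2=15\pi^2/8=\Lambda_4(\pi)^2$. In two or three dimensions, the same gap requires $\Gamma^2\ge2\pi^2$.
\end{example}

\section{Conclusions}

The DPD does not depend on differentiability in time. Its rotation factor is the limit of incremental polar rotations, and condition \eqref{eq:dini} is the exact threshold for its existence in terms of a modulus of continuity.

For absolutely continuous processes, the gap between the dynamic and the polar rotation is controlled by one objective scalar, the accumulated shear strain. We have determined the best such control for all angles and dimensions. In physical space, no unsteady three-dimensional motion opens a given gap with less strain than a steady, planar elliptic vortex. In higher dimensions, this remains true exactly up to a right angle.

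For $n\ge6$ and $\theta>\pi/2$, formula \eqref{eq:Lambda} is exact, but we have not evaluated its minimum in closed form. Theorem \ref{thm:values}(iii) locates it to within five percent, uniformly in $n$.

\section{Appendix A: Proof of Theorem \ref{thm:reg}}

\paragraph{Statement (i).}
Let $O_\tau^t$ be any rotational process, and set $M_\tau^t=(O_\tau^t)^TT_\tau^t$. Then
\[
\pol\bigl(M_\tau^{s'}(M_\tau^s)^{-1}\bigr)=(O_\tau^{s'})^TR_s^{s'}O_\tau^s,
\]
and the distance of this matrix from $I$ is $\|R_s^{s'}-O_s^{s'}\|$. Hence $O_\tau^t$ yields a DPD if and only if
\begin{equation}\label{eq:crit}
\sum_i\bigl\|R_{s_i}^{s_{i+1}}-O_{s_i}^{s_{i+1}}\bigr\|\longrightarrow0
\end{equation}
as the mesh tends to zero. All factors are orthogonal, so the corresponding sum over a partition $\cP$ of $[\tau,t]$ bounds $\|R(\cP)-O_\tau^t\|$. This proves the limit formula, and hence uniqueness.

\paragraph{Statement (ii).}
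Let $Y$ be absolutely continuous, with $A=\dot YY^{-1}$, and put $a_i=\int_{s_i}^{s_{i+1}}\|A\|\,ds$. Since $\pol(I+E)=I+\skw E+O(\|E\|^2)$, we have
\[
\pol\bigl(Y(s_{i+1})Y(s_i)^{-1}\bigr)-I=\int_{s_i}^{s_{i+1}}\skw A\,ds+O(a_i^2).
\]
As $\sum a_i^2\to0$, the sums in \eqref{eq:irr} converge to $\int\|\skw A\|\,ds$. So $Y$ is irrotational exactly when $A$ is symmetric almost everywhere. If $O_\tau^t$ solves \eqref{eq:O}, then it is a rotational process, and
\begin{equation}\label{eq:M}
\dot M_\tau^t=(O_\tau^t)^TD(t)O_\tau^t\,M_\tau^t.
\end{equation}
The coefficient matrix is symmetric, which proves (ii).

\paragraph{Statement (iii), sufficiency.}
The smooth function $\pol(YZ)-\pol(Y)\pol(Z)$ vanishes when $Y=I$ and when $Z=I$. Near $(I,I)$, it is therefore $O(\|Y-I\|\,\|Z-I\|)$.

Let $\cP$ be a partition of $[s,s+h]$, with $h$ small. If $\cP$ has $k\ge1$ interior points, then one of them has its two neighbors within $2h/k$ of each other. Removing that point changes $R(\cP)$ by at most $C_1\mu(2h/k)^2$. By concavity, $\mu(2h/k)\le4\mu(u)$ for $h/(k+1)\le u\le h/k$. Removing all interior points in turn gives
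\[
\|R(\cP)-R_s^{s+h}\|\le C_1\sum_{k\ge1}\mu(2h/k)^2\le h\,\eta(h),\qquad
\eta(h)=16C_1\int_0^h\frac{\mu(u)^2}{u^2}\,du.
\]
Under \eqref{eq:dini}, $\eta(h)\to0$ as $h\to0$. Refining a partition of $[\tau,t]$ of small mesh $\delta$ changes its product by at most $(t-\tau)\eta(\delta)$. Hence the products converge to a rotation $O_\tau^t$, and these limits compose over adjacent intervals. They satisfy $\|O_s^{s+h}-R_s^{s+h}\|\le h\eta(h)$. With $O_t^\tau=(O_\tau^t)^T$, we obtain a continuous rotational process that satisfies \eqref{eq:crit}.

\paragraph{Statement (iii), necessity.}
We may take $[t_0,t_1]=[0,1]$. We may also take $n=2$: by (i), a DPD of the direct sum of a planar process and an identity block would be block diagonal.

If \eqref{eq:dini} fails, then $\sum_j2^j\mu(2^{-j})^2=\infty$. This remains true when $\mu$ is replaced by $\min(\mu,\sqrt h)$, so we assume $\mu(h)\le\sqrt h$. The piecewise linear interpolant of $\mu$ at the points $2^{-j}$, $j\ge0$, is concave, nondecreasing and at most $\mu$. On $[0,1]$, it therefore has the form $\sum_{k\ge0}a_k\min(1,2^kh)$ with $a_k\ge0$. In particular,
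\[
2^{j/2}\mu(2^{-j})=\sum_k2^{-|j-k|/2}\,2^{k/2}a_k.
\]
Convolution with a summable sequence preserves square summability, so $\sum_k2^ka_k^2=\infty$.

Define real functions $\xi,\zeta,y$ and a process by
\[
\xi+i\zeta=\sum_{k\ge0}a_ke^{2\pi i2^kt},\qquad y=\frac1{2+\zeta},\qquad
Y=\begin{pmatrix}1&\xi\\0&y\end{pmatrix},\qquad T_s^t=Y(t)Y(s)^{-1}.
\]
We have $|\zeta|\le1$, and the increments of $\xi+i\zeta$ are at most $2\pi\mu(|t-s|)$. Thus $T_s^t$ has the required modulus. The signed angle of $R_s^t$ is
\[
-\arctan\frac{\xi(t)-\xi(s)}{y(s)+y(t)}
=-\frac{4+\zeta(s)+\zeta(t)}4\,\bigl[\xi(t)-\xi(s)\bigr]+O(|t-s|^{3/2}).
\]
Sum these angles over the uniform partition of $[0,1]$ into $K=2^p$ intervals. By the discrete orthogonality of the exponentials, the result is
\[
\frac K4\sum_{k<p}a_k^2\sin\frac{2\pi2^k}K+O(K^{-1/2})\ \ge\ \sum_{k\le p-2}2^ka_k^2-O(K^{-1/2}),
\]
which tends to infinity with $p$. If a DPD existed, then by \eqref{eq:crit} these sums would converge to the total increment of a continuous angle function of $O_0^t$ on $[0,1]$. That increment is finite, a contradiction. \qed

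\section{Appendix B: Proof of Theorem \ref{thm:values}}

\subsection{Basic properties and tangent bounds}

For $h>0$, we have $h_k(\gamma)>h$ exactly when $\sum_j\arctan(\gamma_j/h)>(k-\frac12)\pi$, and likewise with both inequalities reversed. Hence $\cH$ is continuous on $[0,\infty)^n$. It is also symmetric, homogeneous of degree one, and unchanged by appending zeros. Maximizing $\cH$ on the simplex $\cL_\theta=1$ shows that the minimum in \eqref{eq:Lambda} is attained and positive. As a minimum of strictly increasing affine functions, $\Lambda_n$ is strictly increasing and concave, hence continuous, on $(0,\infty)$. Also, $\Lambda_{n+1}\le\Lambda_n$.

Suppose that the positive entries of $\gamma$ are $\gamma_1,\dots,\gamma_m$. For $1\le k\le m/2$, put
\begin{equation}\label{eq:omega}
w_k=\Bigl(\sum_{j=1}^m\frac{\gamma_j}{\gamma_j^2+h_k^2}\Bigr)^{-1},\qquad
\omega(x)=\sum_{k\le m/2}\frac{2w_kh_k}{x^2+h_k^2}.
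\end{equation}
The function $\omega$ is nonnegative and nonincreasing on $[0,\infty)$, and strictly decreasing if $m\ge2$. Implicit differentiation of \eqref{eq:hk} gives $\partial h_k/\partial\gamma_j=w_kh_k/(\gamma_j^2+h_k^2)$ for $k\le m/2$. Therefore
\begin{equation}\label{eq:euler}
\frac{\partial\cH}{\partial\gamma_j}=\omega(\gamma_j)\quad(j\le m),\qquad
\sum_{j=1}^m\gamma_j\,\omega(\gamma_j)=\cH(\gamma).
\end{equation}

\begin{lem}\label{lem:tangent}
Let $\phi_j\in[0,\pi/2]$ and $\sum_j\phi_j=(k-\frac12)\pi$. Then every nonnegative vector $\beta$, padded with zeros if necessary, satisfies
\[
h_k(\beta)\sum_j\sin\phi_j\cos\phi_j\le\sum_j\beta_j\cos^2\phi_j.
\]
If $h_k(\beta)>0$, then equality requires $\beta_j=h_k(\beta)\tan\phi_j$ for all $j$.
\end{lem}
\begin{proof}
We may assume $h_k(\beta)>0$. By strict concavity, $\arctan x\le\phi+x\cos^2\phi-\sin\phi\cos\phi$ for $x\ge0$, with equality only at $x=\tan\phi$. Put $x=\beta_j/h_k(\beta)$ and $\phi=\phi_j$, sum over $j$, and use \eqref{eq:hk}.
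\end{proof}

\subsection{Statement (i)}

For $\gamma=(\theta+\pi,\theta,0,\dots,0)$, we have $\cH(\gamma)=2\sqrt{\theta(\theta+\pi)}$ and $\cL_\theta(\gamma)=2\theta(\theta+\pi)$. Hence $\Lambda_n(\theta)^2\le\theta(\theta+\pi)$ for all $n$.

For the converse, apply Lemma \ref{lem:tangent} with $2k-2$ angles equal to $\pi/2$, followed by $\pi/2-p$ and $p$, and then zeros. With $\sin^2p=\theta/(2\theta+\pi)$, we obtain
\begin{equation}\label{eq:planar}
2h_k(\beta)\sqrt{\theta(\theta+\pi)}\le\theta\beta_{2k-1}+(\theta+\pi)\beta_{2k}+(2\theta+\pi)\sum_{j>2k}\beta_j.
\end{equation}
If $n\le3$, only $k=1$ contributes to $\cH$, and the right-hand side is at most $\cL_\theta(\beta)$ because $\theta\le\pi$. If $\theta\le\pi/2$, then $2\theta+\pi\le2\pi$. Summing \eqref{eq:planar} over $k$ then gives $\beta_j$ a total coefficient of at most $\theta+(j-1)\pi$. In both cases, $\sqrt{\theta(\theta+\pi)}\,\cH(\beta)\le\cL_\theta(\beta)$, which proves (i).

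\subsection{Statement (ii)}

Let $m=2r$ and $\ell>0$. We call $\gamma\in(0,\infty)^m$ \emph{critical} for $(\theta,\ell)$ if
\begin{equation}\label{eq:critical}
\ell\,\omega(\gamma_j)=\theta+(j-1)\pi,\qquad j=1,\dots,m.
\end{equation}
By \eqref{eq:euler}, a minimizer for $\Lambda_m(\theta)$ with no zero entry is critical for $(\theta,\Lambda_m(\theta))$. In particular, critical vectors exist for $m=2$ and every $\theta$.

\begin{lem}\label{lem:critical}
Let $\gamma$ be critical for $(\theta,\ell)$, with $0<\theta\le\pi$. Then $\gamma_1>\dots>\gamma_m$, the product $\gamma_j\gamma_{m+1-j}$ is independent of $j$, and
\[
\ell\,\omega(0)=2\theta+(m-1)\pi,\qquad \ell=\Lambda_m(\theta)=\Lambda_{m+1}(\theta).
\]
\end{lem}
\begin{proof}
The ordering holds because $\omega$ decreases. Apply Lemma \ref{lem:tangent} with $\tan\phi_j=\gamma_j/h_k(\gamma)$ and $\phi_{m+1}=0$, and sum the resulting bounds on $h_k(\beta)$ over $k\le r$. This gives
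\begin{equation}\label{eq:support}
\cH(\beta)\le\sum_{j=1}^m\omega(\gamma_j)\beta_j+\omega(0)\beta_{m+1},\qquad\beta\in[0,\infty)^{m+1}.
\end{equation}
For $\beta\in(0,\infty)^m$, equality holds exactly when $\beta$ is proportional to $\gamma$.

Now let $\tilde\gamma_j=1/\gamma_{m+1-j}$. From \eqref{eq:hk} and \eqref{eq:omega}, the quantities associated with $\tilde\gamma$ are
\[
\tilde h_{r+1-k}=1/h_k,\qquad\tilde w_{r+1-k}=w_k/h_k^2,\qquad\tilde\omega(1/x)=\omega(0)-\omega(x).
\]
Hence $\tilde\gamma$ satisfies \eqref{eq:critical} with the same $\ell$ and with $\tilde\theta=\ell\omega(0)-\theta-(m-1)\pi$. Using \eqref{eq:euler}, and \eqref{eq:support} based at $\tilde\gamma$ and at $\gamma$, we find
\[
\cL_\theta(\gamma)=\ell\cH(\gamma)\le\cL_{\tilde\theta}(\gamma),\qquad
\cL_{\tilde\theta}(\tilde\gamma)=\ell\cH(\tilde\gamma)\le\cL_\theta(\tilde\gamma).
\]
Thus $\tilde\theta=\theta$, which is the formula for $\omega(0)$. Equality then holds in both places, so $\tilde\gamma$ is proportional to $\gamma$.

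Finally, $\ell\omega(0)\le\theta+m\pi$ because $\theta\le\pi$. So \eqref{eq:support} gives $\ell\cH\le\cL_\theta$ on $[0,\infty)^{m+1}$, with equality at $(\gamma,0)$.
\end{proof}

Fix $\theta\in(\pi/2,\pi]$. We show by induction that a critical vector exists for every even $m$, and that $\Lambda_{m+2}(\theta)<\Lambda_m(\theta)$. Let $\gamma\in(0,\infty)^m$ be critical for $(\theta,\ell)$. By Lemma \ref{lem:critical} and (i),
\[
\ell=\Lambda_m(\theta)>\Lambda_m(\pi/2)=\sqrt3\,\pi/2.
\]
Put $\gamma^\eps=(\gamma,3\eps,\eps)$. By the implicit function theorem,
\[
2\sum_{k\le r}h_k(\gamma^\eps)=\cH(\gamma)+4\omega(0)\eps+o(\eps).
\]
For fixed $u>0$, the sum $\sum_j\arctan(\gamma_j^\eps/(\eps u))$ tends to $r\pi+\arctan(3/u)+\arctan(1/u)$ as $\eps\downarrow0$. This limit is strictly decreasing in $u$ and equals $(r+\frac12)\pi$ at $u=\sqrt3$. Hence $h_{r+1}(\gamma^\eps)=\sqrt3\,\eps+o(\eps)$. With the value of $\omega(0)$ from Lemma \ref{lem:critical}, we get
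\[
\cL_\theta(\gamma^\eps)-\ell\cH(\gamma^\eps)=\bigl(5\pi-4\theta-2\sqrt3\,\ell\bigr)\eps+o(\eps),
\]
which is negative for small $\eps>0$. Therefore $\Lambda_{m+2}(\theta)<\ell=\Lambda_{m+1}(\theta)$.

Deleting a zero entry preserves $\cH$ and does not increase $\cL_\theta$. So a minimizer for $\Lambda_{m+2}(\theta)$ has no zero entry, and is critical. This completes the induction.

It remains to evaluate $\ell=\Lambda_4(\theta)$. Let $e_j$ be the elementary symmetric polynomials in $\gamma_1,\dots,\gamma_4$. The numbers $h_1,h_2$ are the positive roots of $\operatorname{Re}\prod_j(h+i\gamma_j)=h^4-e_2h^2+e_4$. Hence
\[
\cH=2\sqrt{e_2+2\sqrt{e_4}},\qquad
\omega(\gamma_j)=\frac{e_1-\gamma_j+\sqrt{e_4}/\gamma_j}{\sqrt{e_2+2\sqrt{e_4}}}.
\]
By Lemma \ref{lem:critical}, we can scale a critical vector to the form $(e^p,e^q,e^{-q},e^{-p})$. With $\kappa=\ell/\sqrt{1+\cosh p\cosh q}$, the equations \eqref{eq:critical} become
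\[
\kappa(\cosh p+\cosh q)=\theta+\frac{3\pi}2,\qquad\kappa\sinh p=\frac{3\pi}2,\qquad\kappa\sinh q=\frac\pi2.
\]
Subtracting the squares of the last two equations from the square of the first gives $2\ell^2=(\theta+3\pi/2)^2-5\pi^2/2$. This is the formula in (ii).

\subsection{Statement (iii)}

The upper bound was proved with (i), and the lower bound only needs proof on $[\pi/2,\pi]$. We first show that $\Lambda_n(\pi)\ge1.35\,\pi$.

For $k=1$, put $\rho=\sqrt{1.8375}>1.35$. Choose $(\tan\phi_1,\tan\phi_2,\tan\phi_3)=(1.65,0.75,0.25)/\rho$, and let all other angles be zero. The pairwise products of the three tangents sum to one, so the angles sum to $\pi/2$. Lemma \ref{lem:tangent}, multiplied by $4.56/\rho^2<2.5$, gives
\[
1.35\cdot2h_1(\beta)\le2\rho\,h_1(\beta)\le\beta_1+1.9\beta_2+2.4\beta_3+2.5\sum_{j>3}\beta_j.
\]
For $k\ge2$, choose $2k-3$ angles equal to $\pi/2$, followed by $\pi/2-q$, $\pi/2-p$, $p$, $q$, and then zeros. Take $\sin^2p=0.3$ and $\sin^2q=0.05$. Since $\sin2p+\sin2q=\sqrt{0.84}+\sqrt{0.19}>1.35$, we obtain
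\[
1.35\cdot2h_k(\beta)\le0.1\beta_{2k-2}+0.6\beta_{2k-1}+1.4\beta_{2k}+1.9\beta_{2k+1}+2\sum_{j>2k+1}\beta_j.
\]
In the sum of these bounds over all $k\ge1$, the coefficient of $\beta_j$ is exactly $j$. Thus $1.35\,\pi\,\cH\le\cL_\pi$, as claimed.

The concave function $\Lambda_n$ now dominates the affine function $0.95(3\theta+\pi)/\sqrt8$ at $\theta=\pi/2$ and at $\theta=\pi$, and hence in between. By the arithmetic--geometric mean inequality, $(3\theta+\pi)/\sqrt8\ge\sqrt{\theta(\theta+\pi)}$. This proves (iii). \qed

\section{Appendix C: Proof of Theorem \ref{thm:main}}

We maximize the rotation gap at fixed strain, and derive the relevant case of Pontryagin's maximum principle directly. The adjoint variable turns out to have a Hermitian part of rank one. Its eigenvectors accumulate phases that differ by at least $\pi$, and this is the origin of the weights in $\cL_\theta$.

We work in $\C^n$, with $\langle x,y\rangle=x^*y$.

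\subsection{Matrices with a Hermitian part of rank one}

The computation below is that of the characteristic function of Liv\v sic \cite{livsic}. Given $\gamma_1>\dots>\gamma_m>0$, put
\[
b(z)=\prod_{j=1}^m\frac{z-\gamma_j}{z+\gamma_j},\qquad f(z)=\frac{1-b(z)}{1+b(z)}.
\]
Then
\begin{equation}\label{eq:f}
f(\gamma_j)=1,\qquad
-f'(\gamma_j)=\frac1{\gamma_j}\prod_{l\ne j}\frac{\gamma_j-\gamma_l}{\gamma_j+\gamma_l}\quad\text{has sign }(-1)^{j-1}.
\end{equation}
For real $h\ne0$, we have $b(ih)=\exp\bigl(2i\sum_j\arctan(\gamma_j/h)\bigr)$. Thus $b(ih)=-1$ exactly when $h=\pm h_k(\gamma)$ with $k\le m/2$. Logarithmic differentiation gives $b'(\pm ih_k)=2/w_k$. So $f$ has a simple pole with residue $w_k$ at each of the points $\pm ih_k$.

\begin{lem}\label{lem:rankone}
Let $X=vv^*+iH$, with $H$ Hermitian, have the characteristic polynomial $z^{n-m}\prod_j(z-\gamma_j)$. Then
\[
\langle v,(z-iH)^{-1}v\rangle=f(z),\qquad
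\langle v,|H|(x^2+H^2)^{-1}v\rangle=\omega(x)\quad(x>0).
\]
\end{lem}
\begin{proof}
Let $g(z)=\langle v,(z-iH)^{-1}v\rangle$. The determinant formula for rank-one perturbations gives
\[
\det(z-X)=(1-g)\det(z-iH),\qquad\det(z+X^*)=(1+g)\det(z-iH).
\]
The quotient of the left-hand sides is $b$, so $g=f$. By the description of the poles of $f$, the spectral measure of $H$ with respect to $v$ consists of the masses $w_k$ at $\pm h_k$, and possibly a mass at zero. The second formula follows from \eqref{eq:omega}.
\end{proof}

\subsection{Statement (i)}

\paragraph{Step 1: An extremal problem.}
Consider
\begin{equation}\label{eq:control}
\dot M=S(t)M,\qquad M(0)=I,\qquad S(t)=S(t)^*,\qquad\|S(t)\|\le1,
\end{equation}
with measurable, complex $n\times n$ controls $S$. Let $\Theta(\ell)$ be the supremum of $\angle(\pol M(\ell))$. The controls form a weak-$*$ compact set, and the solutions are uniformly Lipschitz. Passing to the limit in the integral form of \eqref{eq:control} therefore shows that the supremum is attained. The matrices $M(\ell)$ and $M(\ell)^{-1}$ are locally Lipschitz in $\ell$, uniformly in $S$. Hence $\Theta$ is continuous, and $\Theta(0)=0$.

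We will prove that
\begin{equation}\label{eq:claim}
0<\Theta(\ell)<\pi\quad\Longrightarrow\quad\ell\ge\Lambda_n(\Theta(\ell)).
\end{equation}
This implies $\ell\ge\Lambda_n(\Theta(\ell))$ for every $\ell$. Indeed, if $\Theta(\ell)=\pi$, then $\Theta$ takes every value in $(0,\pi)$ before time $\ell$, and $\Lambda_n$ is continuous at $\pi$.

To deduce \eqref{eq:main}, subtract $\frac12[\lambda_{\max}(D)+\lambda_{\min}(D)]I$ from the coefficient matrix in \eqref{eq:M}. This multiplies $M_\tau^t$ by a positive scalar and leaves its polar factor unchanged. The norm of the new coefficient matrix is the integrand of $\Gamma_\tau^t$. For $\delta>0$, the time change $s\mapsto\Gamma_\tau^s+\delta(s-\tau)$ therefore leads to a system of the form \eqref{eq:control}. Hence $\Gamma_\tau^t+\delta(t-\tau)\ge\Lambda_n(\theta_\tau^t)$, and we let $\delta\to0$.

\paragraph{Step 2: The first variation.}
Fix $\ell$ with $\theta=\Theta(\ell)\in(0,\pi)$, and let $S$ be a maximizing control. Write $M(\ell)=VR$, with $V$ positive definite and $R$ unitary. Replacing $S$ by its complex conjugate if necessary, we can choose a unit vector $v$ with $Rv=e^{i\theta}v$. The matrix
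\[
G=2\int_0^\infty e^{-sV}vv^*e^{-sV}\,ds
\]
is positive semidefinite and satisfies $VG+GV=2vv^*$. Define
\[
X(t)=M(t)M(\ell)^{-1}\,VG\,M(\ell)M(t)^{-1}=P(t)+iH(t),
\]
with $P$ and $H$ Hermitian. Then $\dot X=[S,X]$ and $P(\ell)=vv^*$.

The control $S+\eps(\sgn H-S)$ is admissible for $0\le\eps\le1$. Let a prime denote the derivative in $\eps$ at $\eps=0$. Variation of constants gives $M(\ell)'=EM(\ell)$, where
\[
E=\int_0^\ell M(\ell)M(t)^{-1}(\sgn H-S)M(t)M(\ell)^{-1}\,dt.
\]
Write $R'=iKR$, with $K$ Hermitian. Differentiating $M(\ell)=VR$ gives $EV=V'+iVK$, and so $EV-VE^*=i(VK+KV)$. It follows that
\begin{equation}\label{eq:var}
\langle v,Kv\rangle=\tfrac12\tr\bigl(G(VK+KV)\bigr)=\operatorname{Im}\tr(VGE)
=\int_0^\ell\bigl(\tr|H|-\tr(HS)\bigr)\,dt.
\end{equation}

We use first-order perturbation theory for a semisimple eigenvalue (Kato \cite[Chapter II, Theorem 5.4]{kato}). The eigenvalues of the perturbed rotation that emerge from $e^{i\theta}$ are $e^{i\theta}(1+i\eps\kappa)+o(\eps)$, where $\kappa$ runs over the eigenvalues of the compression of $K$ to $\ker(R-e^{i\theta})$. Since $\theta<\pi$ is maximal, no $\kappa$ is positive. Thus $\langle v,Kv\rangle\le0$.

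The last integrand in \eqref{eq:var} is nonnegative, so it vanishes almost everywhere. As $\|S\|\le1$, this forces $Sx=(\sgn h)x$ whenever $Hx=hx$ with $h\ne0$. Therefore
\begin{equation}\label{eq:SH}
SH=HS=|H|\qquad\text{for almost every }t.
\end{equation}
Now $\dot X=[S,P]$ is skew-Hermitian, so $P$ is constant. We conclude that
\[
X(t)=vv^*+iH(t),\qquad0\le t\le\ell.
\]

\paragraph{Step 3: Phases of the eigenvectors.}
Each $X(t)$ is similar to the positive semidefinite matrix $V^{1/2}GV^{1/2}\ne0$. So it is diagonalizable, with nonnegative eigenvalues that do not depend on $t$. If $X(t)x=\lambda x$, then taking real parts in $\langle x,X(t)x\rangle$ gives $\lambda|x|^2=|\langle v,x\rangle|^2$. No eigenvector with a positive eigenvalue is therefore orthogonal to $v$, and so the positive eigenvalues are simple. Denote them by $\gamma_1>\dots>\gamma_m$, where $1\le m\le n$. Lemma \ref{lem:rankone} applies at every time.

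Choose corresponding eigenvectors $x_j(t)=M(t)x_j(0)$ of $X(t)$, and put $c_j(t)=\langle v,x_j(t)\rangle\ne0$. The eigenvalue equation reads
\begin{equation}\label{eq:xj}
x_j=c_j(\gamma_j-iH)^{-1}v.
\end{equation}
From $\dot c_j=\langle v,Sx_j\rangle$, \eqref{eq:SH} and Lemma \ref{lem:rankone}, we obtain
\[
\frac{\dot c_j}{c_j}=\bigl\langle v,S(\gamma_j+iH)(\gamma_j^2+H^2)^{-1}v\bigr\rangle
=\gamma_j\bigl\langle v,S(\gamma_j^2+H^2)^{-1}v\bigr\rangle+i\,\omega(\gamma_j).
\]
The first term on the right is real, because $S$ and $H$ commute. Hence the argument of $c_j$ increases by $\ell\omega(\gamma_j)$ over $[0,\ell]$.

\paragraph{Step 4: The end conditions.}
By definition, $X(0)=R^*GVR=R^*X(\ell)^*R$. So $y_j=Rx_j(0)$ is an eigenvector of $X(\ell)^*=vv^*-iH(\ell)$ with eigenvalue $\gamma_j$. Since $\langle v,y_j\rangle=e^{i\theta}c_j(0)$, we have
\[
y_j=e^{i\theta}c_j(0)\,(\gamma_j+iH(\ell))^{-1}v.
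\]
Also, $Vy_j=x_j(\ell)$. Together with \eqref{eq:xj} and Lemma \ref{lem:rankone}, this yields
\[
0<\langle y_j,Vy_j\rangle
=e^{-i\theta}\,\overline{c_j(0)}\,c_j(\ell)\,\bigl\langle v,(\gamma_j-iH(\ell))^{-2}v\bigr\rangle
=-e^{-i\theta}\,\overline{c_j(0)}\,c_j(\ell)\,f'(\gamma_j).
\]
By \eqref{eq:f} and Step 3,
\[
\ell\,\omega(\gamma_j)\equiv\theta+(j-1)\pi\pmod{2\pi}.
\]
The numbers on the left are nonnegative and nondecreasing in $j$. So the first is at least $\theta$, and consecutive ones differ by at least $\pi$. Thus $\ell\omega(\gamma_j)\ge\theta+(j-1)\pi$. Multiplying by $\gamma_j$, summing, and using \eqref{eq:euler}, we arrive at
\[
\ell\,\cH(\gamma)\ge\cL_\theta(\gamma)>0.
\]
This proves \eqref{eq:claim}, and with it statement (i).

\subsection{Statement (ii)}

The case $\theta=0$ is trivial. Otherwise, take $m=2$ if $\theta\le\pi/2$, and $m=2\lfloor n/2\rfloor$ if $\theta>\pi/2$. By Appendix B, there is a vector $\gamma\in(0,\infty)^m$ that is critical for $(\theta,\ell)$ with $\ell=\Lambda_n(\theta)$. Write $\omega_j=\omega(\gamma_j)$. We construct a steady extremal on $\C^m$ and then find a real form of it.

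\paragraph{Step 1: A complex extremal.}
Let $H$ be the diagonal matrix with the $m$ entries $\pm h_k(\gamma)$. Let $v$ have the entry $\sqrt{w_k}$ in both positions belonging to $\pm h_k$. Let $\Pi$ be the unitary involution that swaps these two positions for each $k$, and put $S=\sgn H$. Then $\Pi v=v$ and $\Pi H=-H\Pi$.

The denominator of $f$ has degree $m$, so the points $\pm ih_k$ are all of its poles. As $f$ vanishes at infinity, partial fractions give $f(z)=\langle v,(z-iH)^{-1}v\rangle$. Set
\[
x_j=(\gamma_j-iH)^{-1}v.
\]
By \eqref{eq:f} and \eqref{eq:omega}, we have $\langle v,x_j\rangle=1$ and $\langle v,Sx_j\rangle=i\omega_j$. The resolvent identity then gives
\begin{equation}\label{eq:gram}
\langle x_j,x_k\rangle=\frac2{\gamma_j+\gamma_k},\qquad
\langle x_j,Sx_k\rangle=\frac{i(\omega_k-\omega_j)}{\gamma_j+\gamma_k},\qquad
\langle x_j,\Pi x_k\rangle=-\delta_{jk}f'(\gamma_j).
\end{equation}
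The last formula shows that the $x_j$ form a basis.

Define $A_1$ by $A_1x_j=i\omega_jx_j$. The first two formulas in \eqref{eq:gram} give $A_1+A_1^*=2S$. The skew-Hermitian part $W_1=A_1-S$ satisfies $\langle v,W_1x_j\rangle=0$ for all $j$, so $W_1v=0$.

By \eqref{eq:critical}, $e^{\ell A_1}=e^{i\theta}Z$, where $Zx_j=(-1)^{j-1}x_j$. By \eqref{eq:f} and \eqref{eq:gram},
\[
\langle x_j,\Pi Zx_k\rangle=\delta_{jk}|f'(\gamma_j)|,
\]
so $\Pi Z$ is positive definite. Hence $\pol(e^{\ell A_1})=e^{i\theta}\Pi$, and
\begin{equation}\label{eq:eigen}
e^{-\ell W_1}\pol(e^{\ell A_1})\,v=e^{i\theta}v.
\end{equation}

\paragraph{Step 2: A real form.}
Put $A=A_1-\frac i2\omega(0)I$. This shift changes neither the Hermitian part $S$ nor the product of matrices in \eqref{eq:eigen}.

The vectors $u_j=\sqrt{\gamma_j}\,x_j$ have the real Gram matrix $2\sqrt{\gamma_j\gamma_k}/(\gamma_j+\gamma_k)$. By Lemma \ref{lem:critical}, this matrix is invariant under the reversal $j\mapsto m+1-j$ of both indices. The antilinear map $\mathcal C$ with $\mathcal Cu_j=u_{m+1-j}$ is therefore an antiunitary involution. By Lemma \ref{lem:critical} and \eqref{eq:critical}, $\omega_j+\omega_{m+1-j}=\omega(0)$, so $\mathcal C$ commutes with $A$. In an orthonormal basis of vectors fixed by $\mathcal C$, the matrix of $A$ is real. Its symmetric part has the eigenvalues $1$ and $-1$ with equal multiplicities, so $\tr A=0$.

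Extend $A$ by a zero block to $\R^n$. The process $e^{(t-\tau)A}$ has $\Gamma_0^\ell=\ell=\Lambda_n(\theta)$, and $\theta_0^\ell\ge\theta$ by \eqref{eq:eigen}. Statement (i) and the strict monotonicity of $\Lambda_n$ give $\theta_0^\ell=\theta$. \qed

\end{document}
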